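\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\bH}{\mathbb H}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\ui}{\mathbf i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

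\title[Optimal Boolean and Monotone Berry--Esseen Bounds]{Optimal Berry--Esseen Bounds for Operator-Valued Boolean and Monotone Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Berry--Esseen bounds in L\'evy distance for sums of operator-valued Boolean or monotone independent variables, with the optimal exponent for every moment order $p>2$. Under fourth moments, the rate in both central limit theorems is $n^{-1/6}$. This improves the rate $n^{-1/14}$ of Arizmendi, Banna and Tseng and removes their restriction to scalars in the monotone case. For the scalar monotone central limit theorem and $2<p\le4$, we determine the worst-case order of the Kolmogorov and L\'evy distances, with and without identical distribution. For identically distributed variables, the Kolmogorov rate $n^{-1/4}$ holds uniformly exactly when $p>3$, and the L\'evy rate $n^{-1/2}$ exactly when $p\ge7/2$. An optimal monotone fourth moment theorem follows.
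\end{abstract}

\maketitle

\section{Introduction}

Each basic notion of independence in noncommutative probability has its own central limit theorem (CLT). The limit is the symmetric Bernoulli law for Boolean independence \cite{SW} and the arcsine law for monotone independence \cite{Mur}. Both notions have operator-valued (OV) versions, in which the state is replaced by a conditional expectation onto a $C^*$-algebra $\B$; see \cite{Pop1,Pop2}. This paper concerns the speed of convergence in these theorems and, more generally, the distance between two sums whose summands have the same first two moments.

The closest earlier work is that of Arizmendi, Banna and Tseng \cite{ABT}, who adapted the Lindeberg method used by Banna and Mai \cite{BM} in the free case. They compare Cauchy transforms in terms of second and fourth moments, and deduce the L\'evy rate $n^{-1/14}$ in the OV Boolean CLT and in the scalar monotone CLT. Jekel and Liu \cite{JL} obtained the Wasserstein rate $n^{-1/2}\log n$, with constants that depend on operator norms instead of moments. For identically distributed scalar variables of variance one, the Boolean problem was studied in \cite{AS,Sal} and settled by Maejima and Sakuma \cite{MS}. For such variables in the monotone case, Arizmendi, Salazar and Wang \cite{ASW} proved the Kolmogorov rate $n^{-1/8}$ under a fourth moment (more generally, under a condition of third moment type), and the optimal rate $n^{-1/4}$ under a sixth moment.

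We find the optimal exponents in the setting of \cite{ABT} and the optimal rates in the setting of \cite{ASW}. The results are stated in Section \ref{sec:results}, and the OV comparison theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:CLT} treats the central limit theorems and a fourth moment theorem.

Our approach replaces all summands at once. As in the coupling of \cite[Section 8]{JL}, we realize the sum as $Y+T$, where $Y$ depends only on the variances. Instead of using the norm of $T$, we evaluate $T$ on the resolvent vector of $Y$. That vector has a product form, and this is what brings in moments. In the scalar monotone case we square the reciprocal Cauchy transform, as in \cite{Wang,ASW}, and control the errors along each orbit of the iteration.

\subsection{Statement of results}\label{sec:results}

Let $(\A,E,\B)$ be an OV $C^*$-probability space and $\varphi$ any state with $\varphi=\varphi\circ E$. For $a=a^*$, put $G_a(b)=(b-a)^{-1}$ and let $\mu_a$ be the law of $a$ under $\varphi$. We write $L$ and $\Delta$ for the L\'evy and Kolmogorov distances. We compare $\ux_N=x_1+\dots+x_N$ with $\uy_N=y_1+\dots+y_N$ under the hypothesis of \cite{ABT}.

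\begin{assumption}\label{A}
The self-adjoint families $x=\{x_1,\dots,x_N\}$ and $y=\{y_1,\dots,y_N\}$ are both Boolean independent, or both monotone independent, over $\B$. For every $j$ and $b\in\B$,
\[
E[x_j]=E[y_j]=0,\qquad E[x_jbx_j]=E[y_jby_j]=:\eta_j(b).
\]
\end{assumption}

Put $\sigma^2=\|\sum_j\eta_j(1)\|$ and, for $p>2$,
\[
\alpha_p(a)=\sup_{b\in\B,\ \|b\|\le1}\big\|E[ab^*|a|^{p-2}ba]\big\|,\qquad
\Lambda_p(x)=\sum_j\alpha_p(x_j),\qquad
\widetilde\Lambda_p(x)=\sum_j\big\|E[|x_j|^p]\big\|.
\]
Then $\widetilde\Lambda_p\le\Lambda_p$, with equality if $\B=\C$, and $\alpha_4$ is the fourth moment used in \cite{ABT}.

\begin{theorem}[Cauchy transforms]\label{thm:cauchy}
Under Assumption \ref{A}, let $M=\Lambda_4(x)^{1/2}+\Lambda_4(y)^{1/2}$. For every $b\in\B$ with $\Im b>0$ and every $\epsilon>0$,
\begin{align}
\big\|E[G_{\ux_N}(b)]-E[G_{\uy_N}(b)]\big\|&\le \min\{1,\sigma\|(\Im b)^{-1}\|\}\,\|(\Im b)^{-1}\|^3M,\label{eq:main1}\\
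\int_\R\big|\varphi[G_{\ux_N}(t+i\epsilon)]-\varphi[G_{\uy_N}(t+i\epsilon)]\big|\,dt&\le\min\Big\{1,\frac\sigma\epsilon\Big\}\frac{\pi}{\epsilon^2}\,M.\label{eq:main2}
\end{align}
In the Boolean case, \eqref{eq:main2} holds with $\widetilde\Lambda_4$ in place of $\Lambda_4$.
\end{theorem}

The second entry of each minimum gives Theorems 1.1 and 1.2 of \cite{ABT}, where the monotone integral bound requires $\B=\C$. The first entry gains a power of $\epsilon$.

\begin{theorem}[L\'evy distance]\label{thm:levy}
Under Assumption \ref{A}, let $p>2$ and
\[
\kappa=\begin{cases}\max\{p+1,\,2p-2\}&\text{in the Boolean case},\\ \max\{5,\,2p-2\}&\text{in the monotone case}.\end{cases}
\]
In the monotone case with $p<4$, assume also that $\sigma\le1$. Then, with a universal constant $C$,
\[
L(\mu_{\ux_N},\mu_{\uy_N})\le C\big(\Lambda_p(x)+\Lambda_p(y)\big)^{1/\kappa}.
\]
In the Boolean case $\Lambda_p$ may be replaced by $\widetilde\Lambda_p$. For every $p$, the exponent $1/\kappa$ is optimal, and the condition on $\sigma$ cannot be dropped where it is imposed.
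\end{theorem}

For $p=4$ this gives the CLT rate $n^{-1/6}$, which is attained with $\B=\C^3$. For normalized scalar sums the rates are better. Let $\mu_A$ be the arcsine law on $[-\sqrt2,\sqrt2]$.

\begin{theorem}[Scalar monotone case]\label{thm:scalar}
Let $\B=\C$ and $2<p\le4$. Let $x_1,\dots,x_n$ be centered, self-adjoint and monotone independent, with $\sum_j\varphi[x_j^2]=1$, and let $\mu$ be the law of their sum. Put $\Lambda=\sum_j\varphi[|x_j|^p]$ and $\ell=\log(2+1/\Lambda)$.

\textup{(i)} One has
\[
L(\mu,\mu_A)\le C_p\Lambda^{2/5},\qquad
\Delta(\mu,\mu_A)\le C_p\begin{cases}\Lambda^{1/4},&p<4,\\(\Lambda\ell)^{1/4},&p=4.\end{cases}
\]

\textup{(ii)} If the $x_j$ are identically distributed, then
\[
L(\mu,\mu_A)\le C_p\Lambda^{\min\{2/3,\,1/(p-2)\}},\qquad
\Delta(\mu,\mu_A)\le C_p\begin{cases}(\Lambda\ell)^{1/2},&p\le3,\\\Lambda^{1/(2p-4)},&p>3.\end{cases}
\]
Each bound, including its logarithm, is attained up to a constant by examples with $\Lambda\to0$. In \textup{(ii)} such examples exist for all large $n$, with $\varphi[|\sqrt n\,x_1|^p]$ bounded.
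\end{theorem}

Thus, for identically distributed variables, any moment of order $p>3$ gives the Kolmogorov rate $n^{-1/4}$, whereas third moments give $n^{-1/4}\sqrt{\log n}$. A moment of order $7/2$ gives the L\'evy rate $n^{-1/2}$. Throughout, optimality refers to the worst case under the stated hypotheses, so the examples may depend on $n$. We do not optimize constants, and we do not treat the infinitesimal setting of \cite{ABT}.

\section{Preliminaries}

\subsection{OV probability theory}

Here $\B\subset\A$ is a unital inclusion of $C^*$-algebras and $E:\A\to\B$ is a conditional expectation. Let $\A_j$ be the non-unital $\B$-bimodule algebra generated by $x_j$, and take $a_l\in\A_{j_l}$ with consecutive indices distinct. Boolean independence means that $E[a_1\cdots a_m]=E[a_1]\cdots E[a_m]$. Monotone independence, written $x_1\prec\dots\prec x_N$, means that $a_l$ can be replaced by $E[a_l]$ in $E[a_1\cdots a_m]$ whenever $j_l$ exceeds its neighbours. In both cases the individual $\B$-valued distributions determine that of the sum.

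Let $\bH^\pm(\B)=\{b:\pm\Im b>0\}$. There $\|G_a(b)\|\le\|(\Im b)^{-1}\|$. Put $F_a(b)=E[G_a(b)]^{-1}$ and $K_a(b)=b-F_a(b)$. Then $K_{a+a'}=K_a+K_{a'}$ for Boolean independent elements, and $F_{a+a'}=F_a\circ F_{a'}$ if $a\prec a'$; see \cite{Pop1,Pop2}.

\subsection{The Hilbert module model}\label{sec:model}

Let $a$ be centered and self-adjoint. It acts on the Hilbert $\B$-module $L^2(\A,E)=\xi\B\oplus H^\circ$, where $\xi$ is the class of $1$. Put $v=a\xi\in H^\circ$, and let $T$ be the compression of $a$ to $H^\circ$, extended by zero. Then $E[aba]=\ip{v}{bv}$, $\|a-T\|=\|v\|$ and, by the Schur complement formula,
\[
K_a(b)=\ip{v}{(b-T)^{-1}v}.
\]
If $\B=\C$, this reads $K_a(z)=\int(z-s)^{-1}d\nu(s)$, where $\nu$ is the spectral measure of $T$ at $v$ and has mass $\varphi[a^2]$. Every compactly supported finite measure $\nu$ arises in this way.

\begin{lemma}\label{lem:moments}
We have $\|v\|^p\le\|E[|a|^p]\|$ for $p>2$. If $q=p-2\in(0,2]$, then
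\[
|T|^q\le2(|a|^q+\|v\|^q),\qquad |a|^q\le2(|T|^q+\|v\|^q).
\]
Consequently $\|\ip{v}{|T|^qv}\|\le4\|E[|a|^p]\|$, and $\|\ip{cv}{|T|^qcv}\|\le4\alpha_p(a)$ for $c\in\B$ with $\|c\|\le1$.
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality for $\psi\circ E$, where $\psi$ is a state on $\B$ that attains the norm of $E[a^2]$. Since $T^2\le2a^2+2\|v\|^2$, operator monotonicity of $s\mapsto s^{q/2}$ gives
\[
|T|^q\le(2a^2+2\|v\|^2)^{q/2}\le2(|a|^q+\|v\|^q).
\]
The roles of $a$ and $T$ can be exchanged. Evaluate at $v$ and at $cv$ to conclude.
\end{proof}

Let $H_j^\circ,v_j,T_j$ be these objects for $x_j$. Let $\T$ be the set of words $\ui=j_1\dots j_m$ in $\{1,\dots,N\}$ with $m\le1$ in the Boolean case, and with $j_1>\dots>j_m$ in the monotone case. Put
\[
H_\emptyset=\B,\qquad H_\ui=H^\circ_{j_1}\otimes_\B\dots\otimes_\B H^\circ_{j_m},\qquad H=\bigoplus_{\ui\in\T}H_\ui,\qquad \xi=1\in H_\emptyset.
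\]
Let $x_j$ act as $x_j\otimes1$ on each $H_\ui\oplus H_{j\ui}=(\B\oplus H_j^\circ)\otimes_\B H_\ui$ with $j\ui\in\T$, and as zero on the other summands. With respect to $\ip{\xi}{\cdot\,\xi}$, these operators have the distributions of the $x_j$ and are Boolean, respectively monotone, independent \cite[Section 3]{JL}. Their sum $X$ therefore has the distribution of $\ux_N$. It decomposes as
\begin{equation}\label{eq:XYT}
X=Y+T,\qquad Y=J+J^*,\qquad Jh=\sum_{j:\,j\ui\in\T}v_j\otimes h\quad(h\in H_\ui),
\end{equation}
where $T$ acts as $T_j\otimes1$ on $H_{j\ui}$ and as zero on $H_\emptyset$. On $H_\ui$, the operator $J^*J$ is left multiplication by a partial sum of the $\eta_j(1)$. Hence $\|J\|\le\sigma$ and $\|Y\|\le2\sigma$.

We write $\|h\|_\varphi^2=\varphi(\ip hh)$. The spectral theorem gives, for every self-adjoint $Z$ on $H$,
\begin{equation}\label{eq:L2}
\int_\R\|(t\pm i\epsilon-Z)^{-1}\xi\|_\varphi^2\,dt=\pi/\epsilon .
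\end{equation}

\subsection{Distances and Cauchy transforms}

For a probability measure $\mu$, let $\F_\mu$ be its distribution function and $\G_\mu(z)=\int(z-s)^{-1}d\mu(s)$. Recall that $\Delta(\mu,\nu)=\|\F_\mu-\F_\nu\|_\infty$, and that $L(\mu,\nu)$ is the infimum of the $r>0$ such that $\F_\mu(t-r)-r\le\F_\nu(t)\le\F_\mu(t+r)+r$ for all $t$. The next lemma avoids the loss caused by the heavy tails of the Poisson kernel.

\begin{lemma}\label{lem:smooth}
Let $A\ge1$, $\delta>0$, and suppose that $\int_\R|\G_\mu-\G_\nu|(t+i\epsilon)\,dt\le A\delta(\delta/\epsilon)^4$ for all $0<\epsilon\le\delta$. Then $L(\mu,\nu)\le CA\delta$, with $C$ universal.
\end{lemma}

\begin{proof}
Let $f=\F_\mu-\F_\nu$ and let $P_\epsilon$ be the Poisson kernel. Since $f*P_\epsilon$ is a primitive of $-\pi^{-1}\Im(\G_\mu-\G_\nu)(\cdot+i\epsilon)$ that vanishes at $-\infty$, we have $\|f*P_\epsilon\|_\infty\le A\delta(\delta/\epsilon)^4$.

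Take a smooth probability density $k$ supported in $[-\delta/2,\delta/2]$ with $\|k^{(6)}\|_1\le C\delta^{-6}$. Fix $t$, and put $g(\epsilon)=(f*P_\epsilon*k)(t)$ and $g(0)=(f*k)(t)$. Then $g$ is continuous at $0$. By harmonicity, $g^{(6)}(\epsilon)=-(f*P_\epsilon*k^{(6)})(t)$, so $|g^{(6)}(\epsilon)|\le CA\delta^{-1}\epsilon^{-4}$. Now
\[
\sum_{m=0}^6(-1)^m\binom6m g(m\delta/6)=\int_{[0,\delta/6]^6}g^{(6)}(\epsilon_1+\dots+\epsilon_6)\,d\epsilon_1\cdots d\epsilon_6 .
\]
The integral converges and is $O(A\delta)$, as are the terms with $m\ge1$. Thus $\|f*k\|_\infty\le CA\delta$. Finally,
\[
\F_\mu(t)\le(\F_\mu*k)(t+\delta/2)\le\F_\nu(t+\delta)+CA\delta,
\]
and the same holds with $\mu$ and $\nu$ exchanged.
\end{proof}

We also use Pleijel's inequality \cite{Ple}: for $t\in\R$ and $\epsilon>0$,
\begin{equation}\label{eq:pleijel}
\Big|\F_\mu(t)-\frac12-\frac1\pi\int_\epsilon^\infty\Re\G_\mu(t+ir)\,dr-\frac\epsilon\pi\Re\G_\mu(t+i\epsilon)\Big|\le\frac\epsilon2|\Im\G_\mu(t+i\epsilon)|.
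\end{equation}
By linearity it suffices to check it for a point mass, where it reads $\vartheta-\sin\vartheta\cos\vartheta\le\frac\pi2\sin^2\vartheta$ on $[0,\pi/2]$.

\section{Proof of the main results}\label{sec:proofs}

The recursion in the next lemma is the usual continued fraction on a tree; compare \cite{Len,JL}.

\begin{lemma}\label{lem:tree}
Let $b\in\bH^\pm(\B)$ and $u=(b-Y)^{-1}\xi$. Define, starting from the longest words,
\[
c_\ui=\Big(b-\sum_{j:\,j\ui\in\T}\eta_j(c_{j\ui})\Big)^{-1},\qquad \rho=\max_\ui\|c_\ui\|.
\]
Then $\rho\le\|(\Im b)^{-1}\|$, and the components of $u$ are
\begin{equation}\label{eq:product}
u_\emptyset=c_\emptyset,\qquad u_{j\ui}=(c_{j\ui}v_j)\otimes u_\ui .
\end{equation}
If $W_j\ge0$ acts on $H_j^\circ$, and $W$ acts as $W_j\otimes1$ on $H_{j\ui}$ and as zero on $H_\emptyset$, then
\begin{equation}\label{eq:key}
\ip u{Wu}\le\rho^2\Big(\sum_j\sup_{\|c\|\le1}\|\ip{cv_j}{W_jcv_j}\|\Big)\ip uu .
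\end{equation}
In the Boolean case with $b\in\C$, it suffices to take $c=1$.
\end{lemma}

\begin{proof}
Say $\Im b>0$. By induction and positivity of $\eta_j$, the element inverted in the definition of $c_\ui$ has imaginary part at least $\Im b$. So $c_\ui$ exists, $\Im c_\ui\le0$ and $\|c_\ui\|\le\|(\Im b)^{-1}\|$.

Define $u$ by \eqref{eq:product}. Since $J^*u_{j\ui}=\eta_j(c_{j\ui})u_\ui$, the $\ui$-component of $(b-Y)u$ is $c_\ui^{-1}u_\ui-(Ju)_\ui$. This is $\xi$ for the empty word and zero otherwise, as required. Finally,
\[
\ip u{Wu}=\sum_{\ui}\sum_{j:\,j\ui\in\T}\big\langle u_\ui,\ \ip{c_{j\ui}v_j}{W_jc_{j\ui}v_j}\,u_\ui\big\rangle,
\]
which gives \eqref{eq:key}. In the Boolean case $c_j=b^{-1}$.
\end{proof}

In particular, $\ip\xi{(b-Y)^{-1}\xi}=c_\emptyset$ depends only on the $\eta_j$, so it is the same for the families $x$ and $y$. By the triangle inequality, it suffices in both theorems to compare $X$ with $Y$. We put
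\begin{equation}\label{eq:R}
R(b)=\ip\xi{(b-X)^{-1}\xi}-\ip\xi{(b-Y)^{-1}\xi}=\ip{u'}{Tu},\qquad u'=(b^*-X)^{-1}\xi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Since $T_j^2$ is dominated by the compression of $x_j^2$, \eqref{eq:key} gives
\[
\ip{Tu}{Tu}\le\|(\Im b)^{-1}\|^2\Lambda_4(x)\ip uu .
\]
Let $P$ be the projection onto $H\ominus H_\emptyset$. Then $R(b)=\ip{Pu'}{Tu}$. Applying $P$ to $(b^*-X)u'=\xi$ gives $(b^*-PXP)Pu'=J(1-P)u'$. Hence
\[
\ip{Pu'}{Pu'}\le\min\{1,\sigma\|(\Im b)^{-1}\|\}^2\ip{u'}{u'}.
\]
The Cauchy--Schwarz inequality and $\|u\|,\|u'\|\le\|(\Im b)^{-1}\|$ yield \eqref{eq:main1}. For $b=t+i\epsilon$ we obtain
\[
|\varphi(R(b))|\le\min\{1,\sigma/\epsilon\}\,\epsilon^{-1}\Lambda_4(x)^{1/2}\|u\|_\varphi\|u'\|_\varphi ,
\]
and \eqref{eq:L2} yields \eqref{eq:main2}. The Boolean refinement follows from the last sentence of Lemma \ref{lem:tree}.
\end{proof}

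We turn to Theorem \ref{thm:levy}. Put $q=p-2$ and $z=t+i\epsilon$. Let $\Lambda=\widetilde\Lambda_p(x)$ in the Boolean case and $\Lambda=\Lambda_p(x)$ in the monotone case, and let $\delta=\Lambda^{1/\kappa}$. We may assume $0<\delta\le1$. By Lemma \ref{lem:smooth}, it suffices to prove that
\begin{equation}\label{eq:goal}
\int_\R|\varphi(R(t+i\epsilon))|\,dt\le C\delta(\delta/\epsilon)^4\qquad(0<\epsilon\le\delta).
\end{equation}

\subsection{Both cases, $p\ge4$}
Here $\Lambda=\delta^{2p-2}$, and $x_j^2\le\delta^4+\delta^{8-2p}|x_j|^q$. Apply \eqref{eq:key} with $W_j$ the compression of $|x_j|^q$. This gives $\ip{Tu}{Tu}\le(\delta^4+\delta^6\epsilon^{-2})\ip uu$. By \eqref{eq:R} and \eqref{eq:L2}, the integral in \eqref{eq:goal} is at most $\pi\epsilon^{-1}(\delta^2+\delta^3/\epsilon)$, as required.

\subsection{Boolean case, $p<4$}
The components of $u$ and $u'$ are
\[
u_j=z^{-1}v_ju_\emptyset,\qquad u_j'=(\bar z-T_j)^{-1}v_ju'_\emptyset .
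\]
Let $p\le3$, so that $\Lambda=\delta^{p+1}$. The function $f(s)=s/(z(z-s))=(z-s)^{-1}-z^{-1}$ satisfies $|f(s)|\le\min\{|s|\epsilon^{-2},2\epsilon^{-1}\}\le2|s|^q\epsilon^{-1-q}$. By Lemma \ref{lem:moments},
\[
|\varphi(R(z))|=\Big|\sum_j\varphi\big((u'_\emptyset)^*\ip{v_j}{f(T_j)v_j}u_\emptyset\big)\Big|\le8\Lambda\epsilon^{-1-q}\|u\|_\varphi\|u'\|_\varphi .
\]
The integral is therefore at most $8\pi\delta(\delta/\epsilon)^p$.

Let $3<p<4$, so that $\Lambda=\delta^{2q+2}$ and $|s|\le\delta^2+\delta^{2-2q}|s|^q$. The formulas for $u_j,u_j'$ and Lemma \ref{lem:moments} give
\[
\ip h{|T|h}\le(\delta^2+4\delta^4\epsilon^{-2})\ip hh\qquad\text{for }h=u\text{ and }h=u'.
\]
By the Cauchy--Schwarz inequality, the integral is at most $\pi\epsilon^{-1}(\delta^2+4\delta^4\epsilon^{-2})$. This proves \eqref{eq:goal}.

\subsection{Monotone case, $p<4$}
Now $\sigma\le1$. If $|z|\ge2$, the recursion of Lemma \ref{lem:tree} gives $\|c_\ui\|\le2/|z|$ by induction, because the positive map $(b_j)_j\mapsto\sum_j\eta_j(b_j)$ has norm $\sigma^2$. Hence $(|z|+4)\rho\le6/\epsilon$ for all $t$. Let $u=(z-Y)^{-1}\xi$ and $\bar u=(\bar z-Y)^{-1}\xi$. By \eqref{eq:key} and Lemma \ref{lem:moments},
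\begin{equation}\label{eq:Tq}
(|z|+4)^2\ip h{|T|^qh}\le C\Lambda\epsilon^{-2}\ip hh\qquad\text{for }h=u\text{ and }h=\bar u .
\end{equation}

Take a continuous $\chi:\R\to[0,1]$ that is $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Put $a=(1-\chi(T))u$ and $\bar a=(1-\chi(T))\bar u$. For $Z\in\{X,Y\}$, let $r_Z=\xi-(z-Z)a$ and $\bar r_Z=\xi-(\bar z-Z)\bar a$. Expanding the last term shows that
\[
\ip\xi{(z-Z)^{-1}\xi}=\ip{\bar a}\xi+\ip\xi a-\ip{\bar a}{(z-Z)a}+\ip{\bar r_Z}{(z-Z)^{-1}r_Z}.
\]
Subtracting the two identities,
\begin{equation}\label{eq:var}
R(z)=\ip{\bar a}{Ta}+\ip{\bar r_X}{(z-X)^{-1}r_X}-\ip{\bar r_Y}{(z-Y)^{-1}r_Y}.
\end{equation}

We have $r_Y=(z-Y)\chi(T)u$ and $r_X=r_Y+Ta$. Also $\|Y\|\le2$, $\chi(s)^2\le|s|^q$ and $s^2(1-\chi(s))^2\le4|s|^q$. So \eqref{eq:Tq} gives $\|r_Z\|_\varphi\le C\Lambda^{1/2}\epsilon^{-1}\|u\|_\varphi$, and likewise for $\bar r_Z$.

For the first term of \eqref{eq:var}, we use
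\[
|s|(1-\chi(s))^2\le\min\{|s|,2\}\le\delta^2+2\delta^{4-\kappa}|s|^q .
\]
The last inequality holds for $q\le1$ because $\kappa\ge4$, and for $q>1$ because $4-\kappa\le2-2q$. Since $\Lambda=\delta^\kappa\le\delta^5$, we obtain
\[
|\varphi(R(z))|\le C\big(\delta^2+\delta^4\epsilon^{-2}+\delta^5\epsilon^{-3}\big)\|u\|_\varphi\|\bar u\|_\varphi .
\]
Now \eqref{eq:L2} gives \eqref{eq:goal}. This proves the bounds of Theorem \ref{thm:levy}.\qed

\begin{remark}
Theorem \ref{thm:cauchy} and the monotone bound of Theorem \ref{thm:levy} also hold for free independence over $\B$. Indeed, \eqref{eq:XYT} then holds with $\T$ the set of all words whose consecutive letters differ. The proofs apply unchanged to the compression to words of length at most $m$, and these compressions converge strongly as $m\to\infty$. This improves the L\'evy rate of \cite{BM} to $n^{-1/6}$.
\end{remark}

\subsection{Optimality}
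To define a variable over $\B=\C^d$, we take a direct sum of $d$ blocks. The algebra $\B$ acts on each block by diagonal matrices, with $b_i$ as first entry in block $i$, and $E$ reads off the $d$ top left entries. Blocks that are not mentioned are $1\times1$ and zero. In each example $\delta$ is small, $\varsigma=\delta/\sqrt N$, and $\alpha_p$ is estimated by Lemma \ref{lem:moments} or by the operator norm.

\begin{example}[The exponent $1/(2p-2)$]\label{ex:1}
Let $d=3$ and $\varphi(b)=(b_1+b_2+b_3)/3$. The first block of every $x_j$ is $\left(\begin{smallmatrix}0&\varsigma\\\varsigma&\delta^2\end{smallmatrix}\right)$, with $b$ acting as $\operatorname{diag}(b_1,b_2)$. The third block is a scalar Bernoulli variable in the Boolean case, and a scalar arcsine variable in the monotone case, of variance $1/N$. Define $y_j$ in the same way, with the entry $\delta^2$ replaced by $0$. It is a $\B$-valued Bernoulli, respectively arcsine, element. Choose $\delta^{2p-2}=N^{1-p/2}$. Then $\sigma=1$ and $\Lambda_p(x)+\Lambda_p(y)\le C_p\delta^{2p-2}$.

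The first two coordinates of $K_{x_j}(b)$ are $\varsigma^2/(b_2-\delta^2)$ and $0$, so they add under both convolutions. Hence
\[
\mu_{\ux_N}=\tfrac13(\mu'+\delta_0+\mu''),\qquad \mu_{\uy_N}=\tfrac13\big(\tfrac12\delta_{-\delta}+\tfrac12\delta_\delta+\delta_0+\mu''\big).
\]
Here $\mu''$ is the standard Bernoulli or arcsine law, and $\mu'$ is the law of $\left(\begin{smallmatrix}0&\delta\\\delta&\delta^2\end{smallmatrix}\right)$. The negative atom of $\mu'$ lies below $-\delta/2$ and has mass $\frac12(1+\delta/\sqrt{4+\delta^2})\ge\frac12+\frac\delta5$. If $L(\mu_{\ux_N},\mu_{\uy_N})<r\le\delta/4$, comparison of the distribution functions at $-\delta/2$ and $-\delta/2+r$ gives $\delta/15\le r/3+r$. Thus $L(\mu_{\ux_N},\mu_{\uy_N})\ge\delta/20$.
\end{example}

\begin{example}[The Boolean exponent $1/(p+1)$]
Let $\B=\C$, $p\le3$, and
\[
K_{x_j}(z)=\varsigma^2\Big(\frac{1-\delta}z+\frac\delta{z-2\delta}\Big),\qquad K_{y_j}(z)=\frac{\varsigma^2}z .
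\]
For large $N$, both values of $\Lambda_p$ are $O(\delta^{p+1})$. The reciprocal Cauchy transform of $\ux_N/\delta$ is $z-(1-\delta)/z-\delta/(z-2)$. It has a zero in $(2,3)$, where its derivative is at most $2+9/\delta$. So $\mu_{\ux_N}$ has mass at least $\delta/11$ to the right of $2\delta$, while $\mu_{\uy_N}$ is supported on $\{\pm\delta\}$. Thus $L(\mu_{\ux_N},\mu_{\uy_N})\ge\delta/11$.
\end{example}

\begin{example}[The monotone exponent $1/5$]
Let $d=3$, $\varphi(b)=b_1$, $p<4$ and $0<\beta\le\delta$. We use $2N$ variables. For $j\le N$, the first block of $x_j$ is
\[
\begin{pmatrix}0&\varsigma&0\\\varsigma&\beta^2&\beta\\0&\beta&1\end{pmatrix},\qquad\text{with $b$ acting as }\operatorname{diag}(b_1,b_2,b_3),
\]
and $y_j$ is obtained by replacing the lower right $2\times2$ corner by zero. For $j>N$, let $x_j$ and $y_j$ have blocks $i=1,2$ equal to $N^{-1/2}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with $b$ acting as $\operatorname{diag}(b_i,b_3)$. The corner has rank one, and the top left entry of its $q$-th power is at most $2\beta^2$. So both values of $\Lambda_p$ are $O(\delta^2\beta^2)$ for large $N$.

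The last $N$ reciprocal Cauchy transforms send $(z,z,z)$ to $(w,w,z)$, where $w=z-1/z$. The reciprocal Cauchy transforms of $\mu_{\ux_{2N}}$ and $\mu_{\uy_{2N}}$ are therefore
\[
w-\frac{\delta^2}{w-\beta^2z/(z-1)}\qquad\text{and}\qquad w-\frac{\delta^2}w .
\]
The first law has an atom of mass $(2+\delta^2/\beta^2)^{-1}$ at $1$. The second has no mass in $(1-\delta/3,1+\delta/3)$.

For $\beta^2=\delta^3$ we get $L\ge\delta/6$ and $\Lambda_p=O(\delta^5)$. Dividing all variables by $2$ ensures $\sigma\le1$, so the exponent $1/5$ is optimal. For $\beta=\delta$, dividing all variables by $\delta$ gives $L\ge1/6$ and $\Lambda_p=O(\delta^{4-p})$. Thus the condition on $\sigma$ is needed. This completes the proof of Theorem \ref{thm:levy}.
\end{example}

\section{Central Limit Theorems}\label{sec:CLT}

\subsection{OV Boolean and monotone CLT}

Let $x_1,\dots,x_n$ be centered, self-adjoint, and Boolean or monotone independent over $\B$. Let $y_1,\dots,y_n$ be $\B$-valued Bernoulli, respectively arcsine, elements with the same variance maps and the same kind of independence. Put $X_n=n^{-1/2}\sum_jx_j$ and $Z_n=n^{-1/2}\sum_jy_j$. Then $Z_n$ is the Bernoulli, respectively generalized arcsine, element of \cite[Section 4]{ABT}.

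\begin{corollary}
For $p\ge4$ and $\alpha=\max_j\alpha_p(x_j)$,
\[
L(\mu_{X_n},\mu_{Z_n})\le C\alpha^{1/(2p-2)}\,n^{-(p-2)/(4p-4)},
\]
with $C$ universal. The rate is optimal, even for identically distributed variables with $\|E[x_j^2]\|=1$.
\end{corollary}

\begin{proof}
One can realize $y_j$ with $\|y_j\|\le2\|E[x_j^2]\|^{1/2}$; see \cite[Section 6.2]{Jek}. Then $\alpha_p(y_j)\le2^{p-2}\alpha$ by Lemma \ref{lem:moments}. Apply Theorem \ref{thm:levy} and Example \ref{ex:1}.
\end{proof}

The rate is $n^{-1/6}$ for $p=4$. Letting $p\to\infty$ gives $L(\mu_{X_n},\mu_{Z_n})\le C\max_j\|x_j\|^{1/2}n^{-1/4}$.

\subsection{Scalar monotone CLT: Kolmogorov distance}

We now prove Theorem \ref{thm:scalar}. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $p$, and we may assume that $\Lambda$ is smaller than any given constant of this kind. Put $q=p-2$ and $[s]=\min\{|s|,1\}$. For $0\le k<n$, let $\nu_k$ be the measure that Section \ref{sec:model} associates with $x_{n-k}$. Let $h_k$ be its mass, and put $\tau_k=\sum_{i<k}h_i$. By Lemma \ref{lem:moments},
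\begin{equation}\label{eq:mom}
\sum_k\int[s]^2d\nu_k\le\sum_k\int|s|^qd\nu_k\le4\Lambda,\qquad\sum_kh_k^2\le\Lambda .
\end{equation}

For $z=t+i\epsilon$ define
\[
w_0=z,\qquad K_k=\int\frac{d\nu_k(s)}{w_k-s},\qquad w_{k+1}=w_k-K_k,\qquad\omega_k=\sqrt{z^2-2\tau_k}\in\C^+ .
\]
Then $\G_\mu=1/w_n$ and $\G_{\mu_A}=1/\omega_n$. With $e_k=\int s(w_k-s)^{-1}d\nu_k(s)$, we have
\begin{equation}\label{eq:D}
K_k=\frac{h_k+e_k}{w_k},\qquad D_k:=w_k^2-\omega_k^2=\sum_{i<k}(K_i^2-2e_i).
\end{equation}
As functions of $z$, both $w_k$ and $\omega_k$ are reciprocal Cauchy transforms, so their imaginary parts are at least $\epsilon$. Since $\Re\omega_k\Im\omega_k=t\epsilon$, it follows that
\[
|\Re\omega_k|\le|t|,\qquad d_k:=|\omega_k|\Im\omega_k\ge\epsilon\max\{|z|,|\omega_k|\}.
\]

We use three elementary facts. First,
\begin{equation}\label{eq:root}
|D_k|\le d_k/2\quad\Longrightarrow\quad|w_k-\omega_k|\le|D_k|/|\omega_k|\le\tfrac12\Im\omega_k .
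\end{equation}
Indeed, one of $|w_k\pm\omega_k|$ is at least $|\omega_k|$, and $|w_k+\omega_k|>\Im\omega_k$. In this situation $|w_k-s|\ge|\omega_k-s|/2$ for all real $s$.

Second, call $s\in\R$ \emph{resonant} for $w\in\C^+$ if $|w-s|\le|s|/2$. In that case $\Im w\le|s|/2\le|\Re w|\le|w|\le3|s|/2$. Otherwise
\begin{equation}\label{eq:nonres}
|w-s|\ge|w|/3,\qquad |s|/|w-s|\le3\min\{1,|s|/|w|\}.
\end{equation}

Third, for $\zeta\in\C$ and $r\ge\max_kh_k$,
\begin{equation}\label{eq:count}
\sum_{k:\,|\zeta-2\tau_k|\le r}h_k\le2r .
\end{equation}
We estimate sums of negative powers of $|\zeta-2\tau_k|$ by applying \eqref{eq:count} on dyadic annuli and using $\sum_kh_k=1$.

In the setting of Theorem \ref{thm:scalar}(i), put $\delta=\Lambda^{1/2}$ if $p<4$ and $\delta=(\Lambda\ell)^{1/2}$ if $p=4$. In the setting of (ii), put $\delta=\Lambda\ell$ if $p\le3$ and $\delta=\Lambda^{1/q}$ if $p>3$. In (ii) we write $h=1/n$ and $\nu_k=h\nu$, and we have
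\begin{equation}\label{eq:delta}
h\le\delta^2,\qquad\int[s]\log(e+[s]/\delta)\,d\nu\lesssim\delta .
\end{equation}
The first bound follows from $\Lambda\ge n^{-q/2}$. The second follows from \eqref{eq:mom}, using $\log(e+r)\lesssim1+r^{q-1}$ and H\"older's inequality when $q>1$.

\begin{proposition}\label{prop:local}
There is a constant $C_0$ with the following properties.

\textup{(a)} In \textup{(i)}, if $1\le|t|\le3$ and $\epsilon\ge C_0\delta$, then $|D_k|\lesssim\delta$ and $|D_k|\le d_k/2$ for all $k$.

\textup{(b)} In \textup{(i)}, if $|t|\le1$ and $\epsilon\ge C_0\Lambda^{1/2}$, then $|D_n|\lesssim\Lambda^{1/2}\ell+\Lambda\epsilon^{-2}$ and $|D_n|\le d_n/2$.

\textup{(c)} In \textup{(ii)}, if $|t|\le3$ and $\epsilon\ge C_0\delta$, then $|D_k|\lesssim\delta$ and $|D_k|\le d_k/2$ for all $k$.
\end{proposition}

\begin{proof}
Each part is an induction on $k$. All sums run over $i<k$, and the implied constants do not depend on $C_0$.

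(a) Suppose that $|D_i|\le d_i/2$ for $i<k$. By \eqref{eq:root}, $|e_i|\le2\int|s||\omega_i-s|^{-1}d\nu_i$. Also $|\omega_i|^2\ge d_i\ge\delta\ge\max_jh_j$. If $s$ is resonant for $\omega_i$, then $|s|\le6$ and $|s|/|\omega_i-s|\le|s||\omega_i|/d_i\lesssim[s]^2/\delta$. These $s$ contribute $O(\Lambda/\delta)=O(\delta)$ to $\sum|e_i|$.

For the other $s$ we use \eqref{eq:nonres}. If $q\le1$, they contribute $O(\Lambda\delta^{-q/2})=O(\delta)$. If $q>1$, with conjugate exponent $q'$, H\"older's inequality and \eqref{eq:count} bound their contribution by a constant times
\[
\Lambda^{1/q}\Big(\sum h_i|\omega_i|^{-q'}\Big)^{1/q'}\lesssim\begin{cases}\Lambda^{1/q}\delta^{1/q'-1/2}=\delta^{1/2+1/q},&q<2,\\(\Lambda\ell)^{1/2},&q=2.\end{cases}
\]
Thus $\sum|e_i|\lesssim\delta$. By \eqref{eq:D}, $\sum|K_i|^2\lesssim\delta^{-1}\sum(h_i^2+|e_i|^2)\lesssim\delta$. So $|D_k|\lesssim\delta$, while $d_k\ge C_0\delta$. This closes the induction for large $C_0$.

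(b) Let $B=C'(\Lambda^{1/2}\ell+\Lambda\epsilon^{-2})$. We choose $C'$ large, and then $C_0$ so large that $B\le1/4$. Suppose that $|D_i|\le B$ for $i<k$. Then $(\Re w_i)^2\le(\Re\omega_i)^2+B\le2$. A resonant $s$ for $w_i$ thus satisfies $\epsilon\le|s|\le3$, and $|s|/|w_i-s|\le s^2/\epsilon^2$. These $s$ contribute $O(\Lambda\epsilon^{-2})$ to $\sum|e_i|$. Also $\sum|K_i|^2\le\Lambda\epsilon^{-2}$.

For the other $s$, note that
\begin{equation}\label{eq:amgm}
\min\{1,|s|/r\}\le\Lambda^{1/2}r^{-2}+\Lambda^{-1/2}[s]^2\qquad(r>0).
\end{equation}
The indices with $|\omega_i|^2\ge2B$ have $|w_i|\asymp|\omega_i|$, so they contribute $O(\Lambda^{1/2}\ell)$ by \eqref{eq:amgm} and \eqref{eq:count}. The remaining indices have $\sum h_i\le4B$, and they exist only if $\epsilon\le1$. For them we use $\min\{1,|s|/\epsilon\}\le\frac1{100}+100[s]^2\epsilon^{-2}$. Altogether $|D_k|\le B/4+O(B/C')\le B$. Finally, $d_n\ge-\Re(\omega_n^2)\ge1$.

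(c) Suppose that $|D_i|\le d_i/2$ for $i<k$. Put $R=\max_{i\le k}|\omega_i|$. By convexity, $R=\max\{|z|,|\omega_k|\}$, so $d_k\ge\epsilon R$. Since $|\omega_i|^2\ge\epsilon^2\ge h$, \eqref{eq:count} gives
\[
\sum h\,(1+|\omega_i|^{-1})\lesssim[R].
\]
By \eqref{eq:nonres}, a nonresonant $s$ for $\omega_i$ satisfies $|s|/|\omega_i-s|\le3[s](1+|\omega_i|^{-1})$. These $s$ contribute $O(\delta[R])$ to $\sum|e_i|$.

If $s$ is resonant for $\omega_i$, then $2\epsilon\le|s|\le2\min\{R,3\}$ and
\[
\frac{|s|}{|\omega_i-s|}\le\frac{3s^2}{|z^2-s^2-2\tau_i|},\qquad h\le\epsilon|s|\le|z^2-s^2-2\tau_i|\le2s^2 .
\]
For fixed $s$, \eqref{eq:count} therefore bounds the sum of $h|s|/|\omega_i-s|$ over the resonant indices by a constant times $s^2\log(e+|s|/\epsilon)\lesssim[R]\,[s]\log(e+[s]/\delta)$. By \eqref{eq:delta}, $\sum|e_i|\lesssim\delta[R]$. Moreover,
\[
|K_i|^2\le\frac h\epsilon\cdot\frac{h+|e_i|}{|w_i|}\le\frac{2\delta h}{|\omega_i|}+|e_i| .
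\]
Hence $|D_k|\lesssim\delta[R]$, which is at most $d_k/2$ for large $C_0$.
\end{proof}

Put $\varrho=\big||t|-\sqrt2\big|$, so that $|\omega_n|^2\ge\varrho+\epsilon$. When $|D_n|\le d_n/2$, \eqref{eq:root} gives
\begin{equation}\label{eq:GD}
|\G_\mu|\asymp|\omega_n|^{-1},\qquad|\G_\mu-\G_{\mu_A}|\asymp|D_n||\omega_n|^{-3}.
\end{equation}
Apply \eqref{eq:pleijel} to both measures, at the lowest height $\epsilon$ allowed by Proposition \ref{prop:local}. We obtain
\[
|\F_\mu(t)-\F_{\mu_A}(t)|\lesssim\frac\epsilon{\sqrt{\varrho+\epsilon}}+\int_\epsilon^\infty\frac{|D_n(t+ir)|}{(\varrho+r)^{3/2}}\,dr .
\]
Therefore
\begin{equation}\label{eq:nonunif}
|\F_\mu(t)-\F_{\mu_A}(t)|\lesssim\begin{cases}\delta(\varrho+\delta)^{-1/2}&\text{for the $t$ in (a) and (c)},\\\Lambda^{1/2}\ell&\text{for the $t$ in (b)}.\end{cases}
\end{equation}
For $|t|>3$ we use the monotonicity of $\F_\mu$. Thus $\Delta(\mu,\mu_A)\lesssim\delta^{1/2}$, which gives the Kolmogorov bounds of Theorem \ref{thm:scalar}.

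\subsection{Scalar monotone CLT: L\'evy distance}

Let $\theta>0$ be a small constant. Put $\gamma=\Lambda^{2/5}/\theta$ in (i) and $\gamma=(\delta+\Lambda^{2/3})/\theta$ in (ii). We take $\Lambda$ small in terms of $\theta$; the implied constants below do not depend on $\theta$.

\begin{proposition}\label{prop:tail}
We have $\mu(\{|t|\ge\sqrt2+\gamma/2\})\lesssim\gamma$.
\end{proposition}

\begin{proof}
Replacing $x_j$ by $-x_j$, it suffices to treat the right tail. By \eqref{eq:nonunif}, $\mu((3,\infty))\lesssim\gamma$. Put $I=[\sqrt2+\gamma/2,3]$ and $\epsilon=\gamma^{3/2}$. Since $\mu(I)\lesssim\int_I|\Im\G_\mu(t+i\epsilon)|\,dt$, we need to bound this integral.

Fix $t\in I$ and put $r_k=(t^2-2\tau_k)^{1/2}$, so that $\gamma\le r_k^2\le9$. Call $k$ \emph{good} if $|D_k|\le\gamma/2$ and $\Im(w_k^2)\ge\epsilon$. For good $k$,
\[
|w_k|/\sqrt2\le\Re w_k\asymp r_k,\qquad\Im w_k\asymp\Im(w_k^2)/r_k .
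\]
In this proof, resonance refers to $w_k$. A resonant $s$ is positive and satisfies $s\asymp r_k$. So, with $a_k=\int\min\{1,|s|/r_k\}\,d\nu_k$,
\begin{equation}\label{eq:ek}
|e_k|\lesssim a_k+\epsilon^{-1}\int[s]^2d\nu_k .
\end{equation}
The index $0$ is good. Suppose that all $i<k$ are good. We show that $k$ is good.

\emph{Step 1: the accumulated error.} We claim that
\begin{equation}\label{eq:small}
\sum_{i<k}(a_i+|e_i|)+\log(1/\gamma)\max_jh_j\lesssim\theta\gamma .
\end{equation}
In (i), \eqref{eq:amgm}, \eqref{eq:count} and \eqref{eq:ek} bound the left side by $O(\Lambda^{1/2}\ell+\Lambda/\epsilon)$, which suffices.

In (ii), \eqref{eq:delta} gives $a_i\lesssim h\delta/r_i$, so $\sum a_i\lesssim\delta$. By \eqref{eq:ek}, $|e_i|\lesssim\theta h$. Hence $\Re w_i-\Re w_{i+1}=\Re K_i\asymp h/r_i$. For fixed $s$, the numbers $\Re w_i$ with $s$ resonant are thus separated by a constant times $h/s$. They satisfy $|w_i-s|\gtrsim|\Re w_i-s|+\epsilon/s$. Since $h\le\epsilon$, summation over these indices gives
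\begin{equation}\label{eq:spacing}
\sum\frac h{|w_i-s|}\lesssim s\log(1/\epsilon),\qquad\sum\frac h{|w_i-s|^2}\lesssim\frac{s^2}\epsilon .
\end{equation}
The left side of \eqref{eq:small} is therefore $O(\delta+\Lambda\log(1/\epsilon))$, which again suffices.

By \eqref{eq:D}, \eqref{eq:count} and \eqref{eq:small}, we have $|K_i|\lesssim\theta\gamma/r_i$ and $\sum|K_i|^2\lesssim\theta\gamma$. Hence $|D_k|\lesssim\theta\gamma$.

\emph{Step 2: the imaginary part.} Multiplying the real and imaginary parts of $w_{i+1}=w_i-K_i$ gives
\[
\Im(w_{i+1}^2)=\Im(w_i^2)+2\Im w_i\int\frac{s-\Re K_i}{|w_i-s|^2}\,d\nu_i(s).
\]
Write the nonresonant part of the last term as $\theta_i\Im(w_i^2)$, and the resonant part as $S_i$. By \eqref{eq:nonres}, $|\theta_i|\lesssim a_ir_i^{-2}+\theta\gamma h_ir_i^{-4}$, so $\sum|\theta_i|\lesssim\theta$. Since $|K_i|\lesssim\theta r_i$,
\[
0\le S_i\asymp\int_{\text{resonant}}\frac{s\Im w_i}{|w_i-s|^2}\,d\nu_i(s).
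\]
Consequently
\begin{equation}\label{eq:Im}
\Im(w_k^2)=(1+O(\theta))\Big(2t\epsilon+\sum_{i<k}S_i\Big).
\end{equation}
For small $\theta$, the index $k$ is good. So all indices are good, and $|\Im\G_\mu|\asymp\Im(w_n^2)\varrho^{-3/2}$.

\emph{Step 3: integration.} In (ii), we have $s\Im w_i\asymp\Im(w_i^2)$ for resonant $s$. So \eqref{eq:spacing} gives $\sum S_i\lesssim(\Lambda/\epsilon)\max_i\Im(w_i^2)$, where $\Lambda/\epsilon\le\theta$. By \eqref{eq:Im}, $\Im(w_k^2)\asymp\epsilon$ for all $k$. Thus $\int_I|\Im\G_\mu|\,dt\lesssim\epsilon\gamma^{-1/2}=\gamma$.

In (i), fix $i$ and $s$, and let $U$ be the set of $t\in I$ for which $s$ is resonant for $w_i$. Suppose that $U$ contains a point $t_0$. Since $r_i\asymp s$ on $U$, this set has diameter $O(s^2)$, and $\gamma\lesssim s^2\lesssim1$. The function $g=1/(w_i-s)$ is the Cauchy transform of a probability measure. Comparing Poisson kernels,
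\[
\int_U\frac{\Im w_i}{|w_i-s|^2}\,dt=\int_U|\Im g(t+i\epsilon)|\,dt\lesssim s^2|g(t_0+is^2)|\le\frac{s^2}{\Im w_i(t_0+is^2)} .
\]
At the point $t_0+is^2$ we have $|\omega_i|\lesssim s$, so $\Im\omega_i\ge t_0s^2/|\omega_i|\gtrsim s$. Proposition \ref{prop:local}(a) applies there, and \eqref{eq:root} gives $\Im w_i\gtrsim s$. Hence $\int_IS_i\,dt\lesssim\int[s]^2d\nu_i$. By \eqref{eq:Im},
\[
\int_I|\Im\G_\mu|\,dt\lesssim\epsilon\gamma^{-1/2}+\Lambda\gamma^{-3/2}\lesssim\gamma .\qedhere
\]
\end{proof}

We can now bound the L\'evy distance. By \eqref{eq:nonunif},
\[
|\F_\mu(t)-\F_{\mu_A}(t)|\lesssim\sqrt\theta\,\gamma(\varrho+\gamma)^{-1/2}\qquad(|t|\le3).
\]
For $-\sqrt2-\gamma/2\le t\le\sqrt2-\gamma$, the arcsine density gives $\mu_A((t,t+\gamma])\gtrsim\gamma(\varrho+\gamma)^{-1/2}$. So $\F_\mu(t)\le\F_{\mu_A}(t+\gamma)$ if $\theta$ is small. For larger $t$ this inequality is trivial. For smaller $t$, Proposition \ref{prop:tail} gives $\F_\mu(t)\lesssim\gamma$. Applying the same argument to $-x_j$ yields $L(\mu,\mu_A)\lesssim\gamma$. Fixing $\theta$ completes the proof of the upper bounds in Theorem \ref{thm:scalar}.\qed

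\subsection{Optimality in the scalar case}\label{sec:scalaropt}

We specify the examples through the measures $\nu_k$. By Lemma \ref{lem:moments}, $\Lambda\asymp\sum_k(\int|s|^qd\nu_k+h_k^{p/2})$. A small, suitably placed atom of $\nu_k$ is also the source of the Boolean lower bounds in \cite{MS}.

Integration by parts gives $|\G_\mu-\G_{\mu_A}|\le\pi\Delta(\mu,\mu_A)/\epsilon$. Together with Proposition \ref{prop:local} and \eqref{eq:GD}, this shows that
\begin{equation}\label{eq:test}
|D_n|\gtrsim\delta\ \text{ at }z=\sqrt2+iC_0\delta\quad\Longrightarrow\quad\Delta(\mu,\mu_A)\gtrsim\delta^{1/2}.
\end{equation}

\begin{example}[Part (i)]
Let $\lambda$ be small, and then let $n$ be large.

\emph{Kolmogorov distance, $p<4$.} Take $\nu_0=\lambda\delta_{\sqrt2}$ and $\nu_k=\frac{1-\lambda}{n-1}\delta_0$ for $k\ge1$. Then $\Lambda\asymp\lambda$. At the point in \eqref{eq:test}, $|e_0|\asymp\lambda/\delta\asymp\delta$, the other $e_k$ vanish, and $\sum|K_k|^2\le\sum h_k^2/\epsilon^2\lesssim\lambda$. So \eqref{eq:test} applies.

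\emph{Kolmogorov distance, $p=4$.} Take $\nu_k=n^{-1}\delta_{s_k}$ with $s_k=\lambda(1-k/n+\lambda\log(1/\lambda))^{-1/2}$. Then $\Lambda\asymp\lambda^2\log(1/\lambda)$ and $\delta\asymp\lambda\log(1/\lambda)$. At the point in \eqref{eq:test}, $|\omega_k|^2\asymp1-k/n+\delta$ and $\arg\omega_k\le\pi/4+O(\delta)$. Also $s_k/|\omega_k|\to0$ uniformly as $\lambda\to0$. By \eqref{eq:root}, $\Re(w_k-s_k)^{-1}\gtrsim|\omega_k|^{-1}$. Hence
\[
\sum_k\Re e_k\gtrsim\frac1n\sum_k\frac\lambda{1-k/n+\delta}\asymp\delta .
\]
Since $\sum|K_k|^2\le1/(n\epsilon^2)$ is negligible, \eqref{eq:test} applies.

\emph{L\'evy distance.} In the first example, move the atom of $\nu_0$ to $a=\sqrt2+r$, where $r=\lambda^{2/5}$. Let $\mu'$ be the law of $x_1+\dots+x_{n-1}$. Then
\[
\G_\mu(z)=\int\frac{d\mu'(s)}{z-\lambda/(z-a)-s}.
\]
For $s\in(\sqrt2-r,\sqrt2)$, the integrand is the Cauchy transform of a probability measure with an atom at some $z_s>a$. Here $z_s-s\le3r$, so the mass of the atom is $(1+(z_s-s)^2/\lambda)^{-1}\gtrsim\lambda/r^2$. As $n\to\infty$, $\mu'$ tends to the arcsine law of variance $1-\lambda$, so it gives this interval mass $\gtrsim r^{1/2}$. Thus $\mu([a,\infty))\gtrsim\lambda r^{-3/2}=r$, and $L(\mu,\mu_A)\gtrsim\Lambda^{2/5}$.
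\end{example}

\begin{example}[Part (ii)]\label{ex:iid}
\emph{Kolmogorov distance for $p>3$, L\'evy distance for $p\ge7/2$.} We use the laws of \cite[Remark 3.2]{ASW}. Let $\mu^{(m)}$, for $0<m\le1$, have reciprocal Cauchy transform $m+\sqrt{(z-m)^2-2}$. If each $\sqrt n\,x_j$ has the compactly supported law $\mu^{(1)}$, then $\mu=\mu^{(m)}$ with $m=n^{-1/2}$, and $\Lambda\asymp m^q$. This law has no mass to the left of $m-\sqrt{2+m^2}\ge-\sqrt2+m/2$. Hence
\begin{equation}\label{eq:skew}
\Delta(\mu^{(m)},\mu_A)\gtrsim m^{1/2},\qquad L(\mu^{(m)},\mu_A)\gtrsim m .
\end{equation}

In the two remaining cases, take $\lambda=n^{-q/2}$ and $\nu=(1-\lambda)\delta_0+\lambda\delta_a$, with $a$ specified below. Then $\Lambda\asymp\lambda$, so $\varphi[|\sqrt n\,x_1|^p]$ is bounded. We let $n\to\infty$.

\emph{Kolmogorov distance, $p\le3$.} Take $a=\sqrt2$, and let $z$ be as in \eqref{eq:test}. Then $\epsilon\asymp\lambda\log(1/\lambda)$ and $e_k=\sqrt2h\lambda/(w_k-\sqrt2)$. By \eqref{eq:root}, $w_k=\sqrt{2-2kh}+O(\epsilon)$ for $k\le n/2$. So $-\Re e_k\gtrsim\lambda/k$ for $C\epsilon n\le k\le n/2$, with $C$ large. The smaller indices contribute $O(\lambda)$ to $\sum|e_k|$, because $|w_k-\sqrt2|\ge\epsilon$. So do the larger ones, because $|w_k|\le1+o(1)$. Finally, $|e_k|\le h$ gives
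\[
\sum|K_k|^2\lesssim\sum h^2|\omega_k|^{-2}\le h/\epsilon\le\lambda .
\]
Thus $|D_n|\gtrsim\lambda\log(1/\lambda)\asymp\delta$, and \eqref{eq:test} applies.

\emph{L\'evy distance, $p<7/2$.} Take $a=1$. We follow the proof of Proposition \ref{prop:tail}, with $\theta$ fixed and $t\in I'=[\sqrt2+\gamma,\sqrt2+2\gamma]$. Now $\gamma\asymp\lambda^{2/3}$, $\epsilon\asymp\lambda$ and $h=o(\epsilon)$. The left side of \eqref{eq:small} is $o(\gamma)$. So $D_n=o(\gamma)$, and the term $O(\theta)$ in \eqref{eq:Im} becomes $o(1)$.

The numbers $\Re w_i$ pass through $1$ in steps of order $h$, with $\Im w_i\asymp\epsilon$ there. Hence of order $\epsilon/h$ indices satisfy $|\Re w_i-1|\le\epsilon$, and each of them has $S_i\gtrsim h\lambda/\epsilon$. Thus $\sum S_i\gtrsim\lambda\asymp\epsilon$. Since $\Im(\omega_n^2)=2t\epsilon$ and $w_n/\omega_n\to1$, there is $c>0$ such that
\begin{equation}\label{eq:excess}
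|\Im\G_\mu(t+i\epsilon)|\ge(1+c)|\Im\G_{\mu_A}(t+i\epsilon)|\qquad(t\in I').
\end{equation}

Let $\Psi(s)=\int_{I'}\epsilon((t-s)^2+\epsilon^2)^{-1}dt$. This function is unimodal and at most $\pi$, and $\int\Psi\,d\mu_A\asymp\gamma$. Suppose that $L(\mu,\mu_A)<\beta\gamma$ with $\beta\le1/2$. The $\mu$-mass of any interval is then at most $2\beta\gamma$ plus the $\mu_A$-mass of its $\beta\gamma$-neighbourhood. Integrating over the level sets of $\Psi$,
\[
\int\Psi\,d\mu\le\int\sup_{|r|\le\beta\gamma}\Psi(s+r)\,d\mu_A(s)+2\pi\beta\gamma\le(1-\beta)^{-2}\int\Psi\,d\mu_A+2\pi\beta\gamma .
\]
By \eqref{eq:excess}, the left side is at least $(1+c)\int\Psi\,d\mu_A$. This forces $\beta\gtrsim1$. So $L(\mu,\mu_A)\gtrsim\Lambda^{2/3}$, and the proof of Theorem \ref{thm:scalar} is complete.
\end{example}

\subsection{Fourth moment theorem for monotone infinitely divisible measures}

The following statement was proved for the L\'evy distance, with exponent $1/14$, in \cite[Section 4.3]{ABT}. We use the same passage from a Berry--Esseen bound to a fourth moment theorem. Related cumulant bounds in a Wasserstein distance appear in \cite{JV}.

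\begin{corollary}
Let $Y$ be a scalar self-adjoint variable with mean $0$ and variance $1$. Suppose that, for every $n$, it has the law of a sum of $n$ identically distributed, monotone independent, self-adjoint variables. Then
\[
L(\mu_Y,\mu_A)\le C\big(\varphi[Y^4]-\tfrac32\big)^{1/2},\qquad\Delta(\mu_Y,\mu_A)\le C\big(\varphi[Y^4]-\tfrac32\big)^{1/4},
\]
with $C$ universal. Both exponents are optimal.
\end{corollary}

\begin{proof}
For centered $a\prec a'$ we have $\varphi[(a+a')^4]=\varphi[a^4]+\varphi[a'^4]+3\varphi[a^2]\varphi[a'^2]$. The decomposition into $n$ summands therefore has $\Lambda_4=\varphi[Y^4]-\frac32+\frac3{2n}$. Apply Theorem \ref{thm:scalar}(ii) with $p=4$ and let $n\to\infty$.

The law $\mu^{(m)}$ of Example \ref{ex:iid} is infinitely divisible, since the maps $z\mapsto m+\sqrt{(z-m)^2-2\tau}$, $\tau\ge0$, form a semigroup. Its fourth moment is $\frac32+m^2$. So \eqref{eq:skew} gives optimality.
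\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} O. Arizmendi, M. Banna and P.-L. Tseng, \emph{Quantitative estimates for operator-valued and infinitesimal Boolean and monotone limit theorems}, arXiv:2211.08054.

\bibitem{AS} O. Arizmendi and M. Salazar, \emph{A Berry--Esseen type limit theorem for Boolean convolution}, Arch. Math. 111 (2018); arXiv:1711.08827.

\bibitem{ASW} O. Arizmendi, M. Salazar and J.-C. Wang, \emph{Berry--Esseen type estimate and return sequence for parabolic iteration in the upper half-plane}, Int. Math. Res. Not. (2021); arXiv:1811.12545.

\bibitem{BM} M. Banna and T. Mai, \emph{Berry--Esseen bounds for the multivariate $\B$-free CLT and operator-valued matrices}, Trans. Amer. Math. Soc. 376 (2023); arXiv:2105.02044.

\bibitem{JV} A. Jaramillo and J. Vazquez-Becerra, \emph{Distributional comparison for non-commutative infinitely divisible probability measures}, arXiv:2606.30364.

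\bibitem{Jek} D. Jekel, \emph{Operator-valued non-commutative probability}, lecture notes, 2018.

\bibitem{JL} D. Jekel and W. Liu, \emph{An operad of non-commutative independences defined by trees}, Dissertationes Math. 553 (2020); arXiv:1901.09158.

\bibitem{Len} R. Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. 246 (2007).

\bibitem{MS} M. Maejima and N. Sakuma, \emph{The Berry--Esseen estimate in the Boolean central limit theorem}, arXiv:2610.39743.

\bibitem{Mur} N. Muraki, \emph{Monotonic independence, monotonic central limit theorem and monotonic law of small numbers}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 4 (2001).

\bibitem{Ple} \AA. Pleijel, \emph{On a theorem by P. Malliavin}, Israel J. Math. 1 (1963).

\bibitem{Pop1} M. Popa, \emph{A combinatorial approach to monotonic independence over a $C^*$-algebra}, Pacific J. Math. 237 (2008).

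\bibitem{Pop2} M. Popa, \emph{A new proof for the multiplicative property of the Boolean cumulants with applications to the operator-valued case}, Colloq. Math. 117 (2009).

\bibitem{Sal} M. Salazar, \emph{On a Berry--Esseen type limit theorem for Boolean convolution}, Electron. Commun. Probab. 27 (2022); arXiv:2009.13628.

\bibitem{SW} R. Speicher and R. Woroudi, \emph{Boolean convolution}, Fields Inst. Commun. 12 (1997).

\bibitem{Wang} J.-C. Wang, \emph{The central limit theorem for monotone convolution with applications to free L\'evy processes and infinite ergodic theory}, Indiana Univ. Math. J. 63 (2014); arXiv:1306.0544.

\end{thebibliography}

\end{document}
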